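\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\jz}{\langle z\rangle}

\begin{document}
\title{\bf The optimal rate of the zero dissipation limit to a rarefaction wave with vacuum for the 1-D compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider a rarefaction wave of one-dimensional isentropic gas dynamics with vacuum on one side. For every adiabatic exponent $\g>1$ we construct global smooth Navier--Stokes solutions with viscosity $\e$ whose density and momentum converge to this wave at the rate $\e^{1/2}$, uniformly for $x\in\R$ and $t\ge h>0$. We also show that no family of solutions converges faster. The earlier exponents, due to Huang, Li and Wang, are at most $1/6$ and tend to zero as $\g\to\infty$. The proof combines an approximate wave of arbitrarily high order with energy estimates and a maximum principle.
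\end{abstract}

\noindent\textbf{Keywords}: compressible Navier--Stokes equations, zero dissipation limit, rarefaction wave, vacuum, optimal rate.

\section{Introduction and main result}

We study the limit $\e\to0$ in the isentropic Navier--Stokes equations
\begin{equation}\label{ns}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=\e u_{xx},\qquad x\in\R,\ t>0.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $m=\rho u$ the momentum, and $p(\rho)=\rho^\g/\g$ with $\g>1$. Setting $\e=0$ gives the Euler equations.

Away from vacuum, the limit was justified for shocks by Hoff--Liu \cite{HL} and for rarefaction waves by Xin \cite{X}, whose rate is $\e^{1/4}|\ln\e|$. Chen--Perepelitsa \cite{CP} treated general data, without a rate. For the viscous Burgers equation, the distance to a rarefaction wave decays like $t^{-1/2}$ \cite{HN}; see \cite{SZ} for strictly parabolic systems. For \eqref{ns} with fixed viscosity, He--Huang--Liu--Xu \cite{HHLX} recently obtained the decay rate $t^{-1/6}$ for small perturbations of weak rarefaction waves without vacuum.

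Rarefaction waves are the only elementary waves that can border a vacuum \cite{LS}. Huang--Li--Wang \cite{HLW} constructed smooth solutions of \eqref{ns}, with $\e$-dependent data, that converge to such a wave in $L^\infty$ for $t\ge h>0$. Up to logarithms, their rates are
\[
\begin{array}{c|ccc}
&1<\g\le2&2<\g<3&\g\ge3\\ \hline
\rho&\e^{1/6}&\e^{1/(\g+4)}&\e^{1/(\g+4)}\\
m&\e^{1/8}&\e^{(\g+1)/(4\g+16)}&\e^{1/(\g+4)}
\end{array}
\]
Their theorem has been extended to heat-conducting gases \cite{LWW} and to planar waves in three dimensions \cite{BWX,HLWX}. The large-time behavior was studied in \cite{P,JWX}. To our knowledge, the exponents above have not been improved for \eqref{ns}. This paper determines the best possible exponent.

We first describe the wave. Fix $\rho_+>0$ and $u_+\in\R$, and put
\[
\theta=\frac2{\g+1},\quad \nu=\frac{\g-1}{\g+1},\quad u_-=u_+-\frac\theta\nu\rho_+^{\frac{\g-1}2},\quad \lambda_+=u_++\rho_+^{\frac{\g-1}2}.
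\]
With $\xi^*=\min\{\max\{x/t,u_-\},\lambda_+\}$, the 2-rarefaction wave joining vacuum to $(\rho_+,u_+)$ is
\begin{equation}\label{wave}
\rho^r=\big(\nu(\xi^*-u_-)\big)^{\frac2{\g-1}},\qquad u^r=u_-+\theta(\xi^*-u_-),\qquad m^r=\rho^ru^r.
\end{equation}

Inside the fan $u^r_{xx}=0$, so \eqref{wave} fails to solve \eqref{ns} only at its two edges. We repair each edge to arbitrarily high order and leave the part of the fan between them unchanged.

At the edge $x=\lambda_+t$ we start from a viscous Burgers profile, as in \cite{HN,SZ}. This layer emits waves of the first family, which would travel to the vacuum. We cancel them by an incoming wave, found by integrating along 1-characteristics backward in time.

At the vacuum edge the fan carries the viscous stress $\theta\e/t$. We supply this stress by a very dilute flow on the vacuum side, which we call the \emph{reservoir}.

The resulting approximation is valid for a time that is a large power of $1/\e$. By then the relative energy is so small that the cut-off wave of \cite{HLW} controls the rest of the evolution. The general scheme of a high-order approximation followed by a stability estimate goes back to Goodman--Xin \cite{GX}. A first-order hyperbolic corrector for rarefaction waves is used in \cite{LiWW}.

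Our main results are the following.

\begin{theorem}\label{thm1}
Let $\g>1$. There are $\e_0,C>0$, depending only on $\g,\rho_+,u_+$, such that for $0<\e<\e_0$ the system \eqref{ns} has a global smooth solution $(\rho^\e,u^\e)$ with the following properties.

(1) $0<\rho^\e\le2\rho_+$, and $u^\e$ is bounded. Near $x=-\infty$ the initial data equal a constant state of positive density on the 2-rarefaction curve. Near $x=+\infty$ they differ from $(\rho_+,u_+)$ by a function in every $H^k$.

(2) As $\e\to0$, $(\rho^\e,m^\e)\to(\rho^r,m^r)$ at every point of $\{t\ge0\}$ other than the origin. For all $t>0$,
\begin{equation}\label{rate}
\big\|(\rho^\e,m^\e)(\cdot,t)-(\rho^r,m^r)(\cdot/t)\big\|_{L^\infty}\le C\Big(\sqrt{\frac\e t}+\frac{\e^{3/4}}t+\e\Big).
\end{equation}
In particular, for every $h>0$,
\[
\sup_{t\ge h}\big\|(\rho^\e,m^\e)(\cdot,t)-(\rho^r,m^r)(\cdot/t)\big\|_{L^\infty}\le C_h\,\e^{1/2}.
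\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\g>1$. There is $c_0=c_0(\g,\rho_+,u_+)>0$ such that, if $0<\e\le c_0h$, every smooth solution of \eqref{ns} on $\R\times[h,2h]$ satisfies
\[
\sup_{h\le t\le2h}\big\|(\rho,m)(\cdot,t)-(\rho^r,m^r)(\cdot/t)\big\|_{L^\infty}\ge c_0\sqrt{\e/h}.
\]
\end{theorem}

\begin{remark}
The optimal rate is therefore $\e^{1/2}$ for every $\g>1$, with no logarithm. For $\sqrt\e\le t\le1/\e$ the right side of \eqref{rate} is $O(\sqrt{\e/t})$, so the dependence on time is also sharp in that range.
\end{remark}

\begin{remark}
As in \cite{HLW}, the data depend on $\e$, and the estimate concerns $(\rho,m)$. We do not claim that $u^\e$ is close to $u_-$ in the reservoir.
\end{remark}

\begin{remark}
Unprepared Riemann data are not covered, and for $\g>2$ some preparation is necessary. Suppose the gas is bounded by a free surface on which $\e u_x=p(\rho)$. The mass equation gives $\rho^{-\g}=\rho_+^{-\g}+t/\e$ along that surface. The density thus has a jump of order $(\e/t)^{1/\g}$, while $\rho^r$ is continuous. We do not determine the sharp rate for that problem.
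\end{remark}

Section 2 constructs the approximate wave. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 3 and 4. We write $\|\cdot\|$ for the $L^2$ norm, $\jz=(1+z^2)^{1/2}$, and $f\asymp g$ if $C^{-1}g\le f\le Cg$. Throughout, $\chi$ is a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

\section{Approximate rarefaction waves}

By Galilean invariance and a change of units we may assume $u_-=0$ and $\rho_+=1$. Then $u_+=\theta/\nu$ and $\lambda_+=1/\nu$. We take $\e=1$, and restore the viscosity by scaling at the end of Section 3. In the mass coordinate $y$, with $v=1/\rho$, the system reads
\begin{equation}\label{lag}
v_t=u_y,\qquad u_t=\sigma_y,\qquad \sigma=\frac{u_y}v-P(v),\qquad P(v)=\frac{v^{-\g}}\g .
\end{equation}
Put
\[
\eta=y-t,\qquad V(b)=(1+b)^{-\theta},\qquad U(b)=\frac\theta\nu(1+b)^\nu .
\]
The wave \eqref{wave} becomes $(V,U)(b^r)$ for $y>0$, where $b^r=\min\{\eta/t,0\}$. Its particles have positions $X^r(y,t)=\int_0^yV(b^r)\,dy'$. We call $(V,U)(\eta/t)$ the \emph{fan}. It has $u_y/v=\theta/t$ and solves \eqref{lag} exactly.

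The construction depends on a large parameter $\La$ and takes place for $t\ge\La$. Given $M\ge1$, we set
\[
T=\La^M,\qquad B=\La^{2\g+3},\qquad \delta=\La^{-1/3}.
\]
Constants $C$ may depend on $\g$ and on the fixed numbers $M,N,n,\kappa$ introduced below, but not on $\La$ or $t$. The parameter $\La$ is chosen last.

We shall repeatedly use an elementary estimate.

\begin{lemma}\label{ode}
Let $q'+aq=F$, where $a\ge c\jz^i$ with $c>0$, $i\ge0$, and $|F|\le C_F\jz^j$. On a half-line $z\ge z_0$ we have $q=O(\jz^{j-i})$. If the hypotheses hold on $\R$ and $q$ has a primitive of polynomial growth, then $|q|\le CC_F\jz^{j-i}$ on $\R$.
\end{lemma}

\begin{proof}
Use variation of constants, together with $\int_{z'}^za\ge c'(z-z')\jz^i$ and $\langle z'\rangle^j\le C\jz^j\langle z-z'\rangle^{|j|}$ for $z'\le z$. In the second case the nonzero homogeneous solutions grow at least exponentially at $-\infty$. Hence $q(z)=\int_{-\infty}^z\exp(-\int_{z'}^za)F(z')\,dz'$.
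\end{proof}

\subsection{The edge next to the constant state}

Fix an integer $n\ge1$. Let $\Omega=\{t\ge\La,\ \eta\ge-2^{n+2}\delta t\}$, which lies in $\{y\ge t/2\}$ for large $\La$, and put
\[
D=\p_t+\p_y,\qquad \tau=y+t,\qquad \ell=(t+\eta^2)^{1/2},\qquad z=\eta/\sqrt t .
\]
For a weight $w$, let $S(w)$ be the class of smooth functions on $\Omega$, depending on $\La$, such that
\[
|D^i\p_y^jF|\le C_{ij\kappa}\,w\,\tau^{\kappa-i}\ell^{-j}\qquad\text{for all }i,j\ge0\text{ and }\kappa>0 .
\]
Weights multiply under products. A smooth function of $F\in S(1)$ belongs to $S(1)$, provided $F$ stays in a fixed compact subset of its domain. On $\Omega$ we have
\begin{equation}\label{weights}
\ell\le C\tau,\qquad \tau\le C\ell^2,\qquad \ell^{-1}\le\delta,\qquad\text{and}\qquad \ell^{-2}\le C\delta/\tau\ \text{ where }\eta\le-\delta t .
\end{equation}

By the Hopf--Cole transformation, both
\[
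H_*=-\ln\int_{-z}^\infty e^{-s^2/2}\,ds\qquad\text{and}\qquad H^f=\frac{\eta^2}{2t}+\frac12\ln t
\]
solve $DH+\frac12H_y^2=\frac12H_{yy}$. Write $b_*=\p_yH_*=t^{-1/2}W(z)$. Then $W<\min\{z,0\}$, and $W$ decays rapidly at $+\infty$ with all its derivatives. For $z\le-1$,
\[
H_*-H^f=\ln(|\eta|/t)+O(z^{-2}),
\]
where each $z$-derivative of the remainder gains a factor $|z|^{-1}$. Define
\[
H=H^f+\chi\Big(\frac\eta{\delta t}\Big)(H_*-H^f),\qquad b=H_y,\qquad R_0=DH+\tfrac12b^2-\tfrac12b_y .
\]
For $\eta\le-\sqrt t$, the differences $b-\eta/t$ and $b_*-\eta/t$ obey the estimates of $S(1/\ell)$. For $\eta\ge-\sqrt t$ we use the rapid decay of $W$. This gives $|b|\le C\delta$ and
\begin{equation}\label{b}
b,\,b_*\in S(\ell/\tau)\cap S(\delta),\qquad b(tb_y-1)\in S(1/\ell),\qquad R_0\in S(\delta/\tau).
\end{equation}
To check the last claim, note that $R_0$ vanishes unless $-2\delta t\le\eta\le-\delta t$. There, with $\tilde H=H-H^f$,
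\[
R_0=\Big(D+\frac\eta t\p_y\Big)\tilde H+\tfrac12\tilde H_y^2-\tfrac12\tilde H_{yy}\in S(\ell^{-2}),
\]
because $D+\frac\eta t\p_y$ annihilates functions of $\eta/t$. Now use \eqref{weights}.

\begin{lemma}\label{solve}
Let $F$ vanish for $\eta\le-K\delta t$, where $0<K\le2^{n+1}$.

(a) If $F\in S(1/(\tau\ell))$, then $\zeta_t-\zeta_y=F$ has a solution $\zeta\in S(1/\tau)$ that vanishes for $\eta\le-K\delta t$.

(b) If $F\in S(1/\tau)$, then $DZ+b_*Z_y-\frac12Z_{yy}=F$ has a solution $Z\in S(1)$.
\end{lemma}

\begin{proof}
Extend $F$ by zero to the left.

(a) Take $\zeta(y,t)=-\int_0^\infty F(y-s,t+s)\,ds$. It has the stated support. Along the path $\tau$ is constant, and $\int ds/\ell\le C\ln\tau$ over the support of $F$. This bounds $D^i\zeta$ for every $i$. The $y$-derivatives follow by induction from $2\zeta_y=D\zeta-F$.

(b) In the variables $z$ and $s=\ln t$ the equation is
\begin{equation}\label{par}
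Z_{zz}+aZ_z=2Z_s-2tF,\qquad a=z-2W(z)\ge c\jz .
\end{equation}
Here $a^{(j)}=O(\jz^{1-j})$ and $|\p_s^i\p_z^j(tF)|\le Ct^\kappa\jz^{-j}$. Let $Z$ be the bounded solution on $z\in\R$ with $Z=0$ at $t=\La$. By \eqref{par}, the initial value of $\p_s^iZ$ is $O(\La^\kappa)$. Since $a$ does not depend on $s$, the maximum principle gives $|\p_s^iZ|\le Ct^\kappa$ for all $i$.

Suppose $|\p_s^i\p_z^kZ|\le Ct^\kappa\jz^{-k}$ for all $i$ and all $k\le j$. Applying $\p_s^i\p_z^j$ to \eqref{par} shows that $q=\p_s^i\p_z^{j+1}Z$ satisfies $q_z+aq=O(t^\kappa\jz^{-j})$. Lemma \ref{ode} then gives the bound for $k=j+1$. Thus $|\p_y^jZ|\le Ct^\kappa\ell^{-j}$ for all $j$. The $D$-derivatives follow by induction from $DZ=F-b_*Z_y+\frac12Z_{yy}$, using \eqref{weights} and \eqref{b}.
\end{proof}

\begin{lemma}\label{front}
There is a smooth pair $(v,u)$ on $\Omega$, equal to the fan for $\eta\le-2^{n+1}\delta t$, such that $v_t=u_y$ and
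\[
u_t-\sigma_y\in S\Big(\frac{\delta^{n+1}}{\tau\ell}\Big),\qquad (v,u)-(V,U)(b)\in S\Big(\frac1\tau+\frac\delta\ell\Big).
\]
\end{lemma}

\begin{proof}
We construct triples $(v,u,A)$ satisfying
\begin{equation}\label{triple}
v_t=u_y,\qquad A_y=u-v-u_++1 .
\end{equation}
For such a triple, $u_t-\sigma_y=\mathcal N_y$, where
\[
\mathcal N=DA+J(v)-(\ln v)_t,\qquad J(v)=v+P(v)-1-P(1).
\]
Define $G$ by $G(0)=0$ and $G'=U-V-u_++1$. Then $G=\theta b^2+G_3(b)$ with $G_3=O(b^3)$. Differentiation verifies
\begin{equation}\label{id}
U'=-(1+b)V',\qquad J'(V(b))=-2b-b^2,\qquad J(V(b))=bG'-G .
\end{equation}
Consequently the fan, with $A=tG(\eta/t)+\theta\ln t$, has $\mathcal N=0$.

\emph{Step 1: the leading term.} Put $A^0=2\theta H+tG_3(b)$. By \eqref{b},
\[
A^0_y=G'(b)+I,\qquad I=G_3'(b)(tb_y-1)\in S(1/\tau).
\]
Set $v^0=V(b)+\zeta$ and $u^0=U(b)+\zeta+I$. Since $Db+bb_y=\frac12b_{yy}+\p_yR_0$, the conditions \eqref{triple} reduce to
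\[
\zeta_t-\zeta_y=I_y-V'(b)\big(\tfrac12b_{yy}+\p_yR_0\big)\in S(1/(\tau\ell)).
\]
The right side vanishes for $\eta\le-2\delta t$, so Lemma \ref{solve}(a) provides $\zeta\in S(1/\tau)$. The triple coincides with that of the fan for $\eta\le-2\delta t$. From \eqref{id} and \eqref{b},
\[
DA^0+J(V(b))-\theta b_y=2\theta R_0-bI+tG_3'(b)\big(\tfrac12b_{yy}+\p_yR_0\big)\in S(\delta/\tau).
\]
Moreover $J(v^0)-J(V(b))$, $D\ln v^0$ and $(\ln v^0)_y+\theta b_y$ all lie in $S(\delta/\tau)$. As $\p_t=D-\p_y$, we obtain $\mathcal N^0\in S(\delta/\tau)$.

\emph{Step 2: the corrections.} Let $1\le k\le n$. Suppose the $(k-1)$-st triple equals that of the fan for $\eta\le-2^k\delta t$, and
\[
\mathcal N^{k-1}\in S(\delta^k/\tau),\qquad (v^{k-1},u^{k-1})-(V,U)(b)\in S(1/\tau+\delta/\ell).
\]
Lemma \ref{solve}(b), with $F=-\delta^{-k}\mathcal N^{k-1}$, gives after rescaling a solution $Z\in S(\delta^k)$ for the source $-\mathcal N^{k-1}$. Put $\tilde Z=\chi(\eta/(2^k\delta t))Z$. The errors caused by the cut-off and by replacing $b_*$ with $b$ are supported in $\eta\le-\delta t$. They lie in $S(\delta^k/\ell^2)$, since there $b$ and $b_*$ differ from $\eta/t$ by $S(1/\ell)$. By \eqref{weights},
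\begin{equation}\label{Z}
D\tilde Z+b\tilde Z_y-\tfrac12\tilde Z_{yy}+\mathcal N^{k-1}\in S(\delta^{k+1}/\tau).
\end{equation}
By Lemma \ref{solve}(a), solve $\zeta_t-\zeta_y=\frac12D\tilde Z_y$ with $\zeta\in S(\delta^k/\tau)$, and set
\[
v^k=v^{k-1}-\tfrac12\tilde Z_y+\zeta,\qquad u^k=u^{k-1}+\tfrac12\tilde Z_y+\zeta,\qquad A^k=A^{k-1}+\tilde Z .
\]
This preserves \eqref{triple} and changes nothing for $\eta\le-2^{k+1}\delta t$. The increment $\varphi=v^k-v^{k-1}$ lies in $S(\delta^k/\ell)$. By \eqref{id},
\[
J(v^k)-J(v^{k-1})\in\Big(-2b+S\Big(\frac{\delta\ell}\tau+\frac1\tau+\frac\delta\ell\Big)\Big)\varphi,\qquad \ln\frac{v^k}{v^{k-1}}\in\varphi+S\Big(\frac{\delta^{k+1}}\ell\Big).
\]
Hence, modulo $S(\delta^{k+1}/\tau)$,
\[
J(v^k)-J(v^{k-1})\equiv b\tilde Z_y,\qquad -\Big(\ln\frac{v^k}{v^{k-1}}\Big)_t\equiv-\tfrac12\tilde Z_{yy}.
\]
With \eqref{Z} this gives $\mathcal N^k\in S(\delta^{k+1}/\tau)$. The $n$-th triple proves the lemma.
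\end{proof}

\subsection{The reservoir}

We attach the reservoir at the particle $y_1=\La^{-2(\g+1)}$. Put $\beta=2\theta/\nu=4/(\g-1)$ and
\[
\rho_1=(y_1/t)^\theta=\La^{-4}t^{-\theta},\qquad \omega=(t\rho_1)^{1/2}=\La^{-2}t^{\nu/2},\qquad \mu=y_1/\omega=\La^{-2\g}t^{-\nu/2}.
\]
Here $\rho_1$ is the density of the fan at $y_1$, and $\mu^2=t\rho_1^\g$. From now on $z=(y_1-y)/\omega\ge0$. We look for a solution of the form
\[
v=e^f/\rho_1,\qquad u=(f+g)_y,
\]
with $f,g$ functions of $(z,\mu)$. On such functions $t\p_t=-\frac\nu2\mathcal D$, where $\mathcal D=z\p_z+\mu\p_\mu$. The momentum equation holds if $v_t=u_y$ and $g_t=-P(v)$. These two equations are
\begin{equation}\label{res}
(f+g)_{zz}=e^f\Big(\theta-\frac\nu2\mathcal Df\Big),\qquad \frac\nu2\mathcal Dg=\frac{\mu^2}\g e^{-\g f}.
\end{equation}
The pair $(v,u)$ matches the fan at $y_1$ if
\begin{equation}\label{bc}
f=0,\qquad (f+g)_z=-\frac\theta\nu\mu\qquad\text{at }z=0 .
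\end{equation}
Let $\Sigma$ be the algebra of smooth functions on $[0,\infty)$ with $F^{(j)}=O(\jz^{\kappa-j})$ for all $j\ge0$ and $\kappa>0$.

\begin{lemma}\label{series}
The problem \eqref{res}, \eqref{bc} has a formal solution $f=\sum_{k\ge0}\mu^kf_k(z)$, $g=\sum_{k\ge2}\mu^kg_k(z)$ with $f_k,g_k\in\Sigma$. Moreover $e^{f_0}\asymp\jz^\beta$, and $f_0^{(j)}=O(\jz^{-j})$ for $j\ge1$.
\end{lemma}

\begin{proof}
The leading term solves
\[
f_0''=\tfrac\nu2e^{f_0}(\beta-zf_0'),\qquad f_0(0)=f_0'(0)=0 .
\]
The derivative $f_0'$ increases where it vanishes and decreases where $zf_0'>\beta$. So the solution is global and $f_0\ge0$. The function $q=zf_0'-\beta$ satisfies
\[
q'+\Big(\frac\nu2ze^{f_0}-\frac1z\Big)q=\frac\beta z .
\]
Lemma \ref{ode} gives $q=O(z^{-2})$, hence $e^{f_0}\asymp\jz^\beta$. The coefficient of $q$ is therefore comparable to $z^{1+\beta}$ for large $z$. Differentiating and applying Lemma \ref{ode} inductively gives $q^{(j)}=O(z^{-2-\beta-j})$. This proves the claims about $f_0$.

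Let $k\ge1$, and suppose the earlier terms are known. Take $g_1=0$. For $k\ge2$ the second equation in \eqref{res} reads $zg_k'+kg_k=F$ with a known $F\in\Sigma$. It is solved by $g_k(z)=\int_0^1s^{k-1}F(sz)\,ds\in\Sigma$. The first equation in \eqref{res} reads
\begin{equation}\label{fk}
f_k''+\tfrac\nu2ze^{f_0}f_k'+Qf_k=e^{f_0}F_k,\qquad Q=\tfrac{k\nu}2e^{f_0}-f_0'',
\end{equation}
with a known $F_k\in\Sigma$, and \eqref{bc} supplies Cauchy data at $z=0$. For large $z$ we have $Q\asymp z^\beta$ and $Q'/Q=O(1/z)$, so
\[
\Big(f_k^2+\frac{f_k'^2}Q\Big)'=-\Big(\nu ze^{f_0}+\frac{Q'}Q\Big)\frac{f_k'^2}Q+\frac{2e^{f_0}}Qf_k'F_k\le\frac{CF_k^2}z .
\]
Thus $f_k=O(z^\kappa)$ for every $\kappa>0$. If the required bounds hold up to order $j$, then $j$ differentiations of \eqref{fk} give
\[
(f_k^{(j+1)})'+\tfrac\nu2ze^{f_0}f_k^{(j+1)}=O(z^{\beta+\kappa-j}).
\]
Lemma \ref{ode} yields the bound of order $j+1$.
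\end{proof}

\subsection{The approximate wave}

Given $N\ge1$, put $L=T^{2N+2}$. For $y\le y_1$ write $d=\omega+y_1-y$.

\begin{lemma}\label{app}
For large $\La$ there is a continuous pair $(\bar v,\bar u)$ on $\R\times[\La,T]$, smooth on each side of $y=y_1$, with the following properties.

(i) $\bar v_t=\bar u_y$, the stress $\bar\sigma$ is continuous, and $\|\bar u_t-\bar\sigma_y\|\le T^{-N}$. Also $|\bar u_y/\bar v|\le C_0/t$, where $C_0$ depends only on $\g$.

(ii) $\bar v\ge3/4$ and $|\bar u|+|\bar u_y|+|(\ln\bar v)_y|\le B/8$.

(iii) For $y\le-2L$ the pair is a constant $(v_\infty,u_\infty)$ with $u_\infty=\frac\theta\nu v_\infty^{-(\g-1)/2}=O(1/L)$ and $v_\infty\asymp\rho_1^{-1}(L/\omega)^\beta$. For $-2L\le y\le y_1$,
\[
\bar v\asymp\rho_1^{-1}(d/\omega)^\beta,\qquad |\bar u|+\bar v^{-(\g-1)/2}\le C/d .
\]

(iv) For $y_1\le y\le t/2$ the pair is the fan. For $y\ge t/2$,
\[
|(\bar v,\bar u)-(V,U)(b^r)|\le C\min\{t^{-1/2},\tau^{1/8}/\ell\}.
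\]
On $y\ge t/2$, $(\bar v-1,\bar u-u_+)$ belongs to every $H^k$.
\end{lemma}

\begin{proof}
\emph{The region $y\ge y_1$.} Use the pair of Lemma \ref{front}, extended by the fan, with $n$ so large that $\delta^n\le T^{-N-1}$. The residual then has norm $O(T^{-N-1})$. The formulas for $H$ give
\[
|b-b^r|\le C\min\{t^{-1/2},\tau^{1/8}/\ell\},\qquad t|b_y|\le\sup|W'|+2 .
\]
Use the bounds of Lemma \ref{front} with $\kappa=1/(12M)$. For $t\le T$ the corrections to $(V,U)(b)$ are then $o(t^{-1/2})$, and their $y$-derivatives are $o(1/t)$, as $\La\to\infty$. This gives (iv), and also (i) and (ii) in this region. For (ii), note that the fan has $|u_y|\le\La^4$ and $|(\ln v)_y|\le1/y_1$ on $y\ge y_1$.

\emph{The region $-2L\le y\le y_1$.} Truncate the series of Lemma \ref{series} at order $n$. Here $z\le3\La^2L$ and $\mu\le\La^{-2}$, so $\mu\jz^\kappa\le\La^{-1}$ for small $\kappa$. Hence $f-f_0$ and $g$ are $O(\La^{-1})$. By Taylor's formula in $\mu$, the equations \eqref{res} hold up to $O(\La^{-n}\jz^\beta)$. Both statements persist under any fixed number of the derivatives $\jz\p_z$ and $\mu\p_\mu$. The conditions \eqref{bc} hold exactly. Define
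\[
v=e^f/\rho_1,\qquad u(y,t)=U(y_1/t-1)-\int_y^{y_1}v_t\,dy' .
\]
Then $v_t=u_y$, and $v$, $u$, $u_y$ agree with the fan at $y_1$. We have
\[
u_t-\sigma_y=\big(u-(f+g)_y\big)_t+\big(g_t+P(v)\big)_y .
\]
This residual, and $u-(f+g)_y$ with its derivatives up to order two, are $O(\La^{-n}L^{C'})$, with an exponent $C'$ independent of $n$. Enlarge $n$ so that they are $O(L^{-4})$. It follows that
\[
v\asymp\rho_1^{-1}(d/\omega)^\beta,\qquad |(\ln v)_y|+t|u_t|\le C/d,\qquad |\p_y^ju|\le Cd^{-1-j}\quad(j\le2).
\]
Also $v^{-(\g-1)/2}\le C\mu\omega^{-1}\jz^{-2}\le C/d$, and
\[
tu_y/v=\theta-\tfrac\nu2zf_0'+O(\La^{-1}).
\]
The last quantity is bounded in terms of $\g$ alone.

\emph{The far field.} Note that $\rho_1^{-1}\omega^{-\beta}$ does not depend on $t$. Let $v_\infty=v(-L,\La)$, define $u_\infty$ as in (iii), and put $\chi_L=\chi(y/L)$. For $y\le y_1$ set
\[
\bar u=u_\infty+\chi_L(u-u_\infty),\qquad \bar v=v_\infty+\chi_L(v-v_\infty)+\chi_L'\int_\La^t(u-u_\infty)\,dt' .
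\]
Then $\bar v_t=\bar u_y$. On $[-2L,-L]$ we have $v\asymp v_\infty$, and the last term is $O(T/L^2)$. So on this interval
\[
\bar v\asymp v_\infty,\qquad |\bar u_y|\le CL^{-2},\qquad |\bar u|+|(\ln\bar v)_y|+|\bar u_t|+|\bar\sigma_y|\le C/L .
\]
The residual there has norm $O(L^{-1/2})=O(T^{-N-1})$. Since $d\ge\La^{-2}$, all the assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Theorem \ref{thm1} will follow by scaling from a statement with unit viscosity.

\begin{theorem}\label{thm3}
For large $\La$, the system \eqref{ns} with $\e=1$ has a smooth solution on $t\ge\La$ with $0<\rho\le2$, $|u|\le B$ and
\begin{equation}\label{scaled}
\|(\rho,m)(\cdot,t)-(\rho^r,m^r)(\cdot/t)\|_{L^\infty}\le C(t^{-1/2}+\La^{-4}),\qquad t\ge\La .
\end{equation}
\end{theorem}

Put
\[
\alpha=\frac{\g-1}{2(3\g-1)},\qquad \bar\g=\max\{2,\g\},\qquad \iota=\min\Big\{1,\frac2{\g-1}\Big\}.
\]
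Fix $M=M(\g)$ so large that
\begin{equation}\label{M}
T\ge B^3,\qquad B^{\bar\g+2/\iota}\La^2T^{-\alpha}\le\La^{-4(\bar\g+1/\iota)} .
\end{equation}
The number $N=N(\g)$ is fixed in Step 1 below.

For the data $(v_0,u_0)$ at $t=\La$, we mollify $(\bar v,\bar u)(\cdot,\La)$ in a sufficiently small neighborhood of $y_1$. We can arrange that
\[
|u_0|+|u_0'|+|(\ln v_0)'|\le B/4,
\]
and that the change is at most $T^{-N}$ in $L^1$, $L^2$ and $L^\infty$. Define
\[
\bar X(y,t)=X^r(y_1,t)+\int_{y_1}^y\bar v\,dy',
\]
so that $\bar X_t=\bar u$. Place the particle $y$ initially at $X^r(y_1,\La)+\int_{y_1}^yv_0\,dy'$.

We use the following existence theorem \cite{MV}. Suppose the initial density lies between positive constants, and the data differ by an $H^1$ function from a smooth monotone pair that is constant, with positive density, for large $|x|$. Then \eqref{ns} has a global strong solution. On bounded time intervals its density lies between positive constants, and its difference from that pair is bounded in $H^1$. For our data, the usual higher-order energy estimates show that this difference is continuous in time with values in every $H^k$. Let $X(y,t)$ be the particle paths of this solution.

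For $t\le T$ we compare the solution with $(\bar v,\bar u)$. For $t\ge T$ we follow \cite{HLW} and compare it with the rarefaction wave cut off along the wave curve:
\[
\tilde\rho=\max\{\rho^r,1/v_\infty\},\qquad \tilde u=\max\{u^r,u_\infty\}.
\]
This is a Lipschitz solution of the Euler equations for $t>0$. The relative energy is
\[
E(t)=\int_\R\Big(\frac12\rho(u-\tilde u)^2+\frac{p(\rho|\tilde\rho)}{\g-1}\Big)dx,\qquad p(\rho|\tilde\rho)=p(\rho)-p(\tilde\rho)-p'(\tilde\rho)(\rho-\tilde\rho).
\]
We work on an interval $[\La,t_*]$ under the a priori assumptions
\begin{equation}\label{assump}
|u|\le B,\qquad \rho\le2,\qquad |\ln(v/\bar v)|\le\tfrac14\ \text{ for }t\le T,\qquad E\le1\ \text{ for }t\ge T .
\end{equation}

\begin{lemma}\label{lip}
Under \eqref{assump}, $|(\ln v)_y|\le2B$ and $|u_y|\le24B^2$ on $[\La,t_*]$.
\end{lemma}

\begin{proof}
The effective velocity $w=u-(\ln v)_y$ (see \cite{Ka,Ha}) satisfies $w_t=\rho^\g(u-w)$. Hence $|w|\le B$, which gives the first bound. It follows that
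\[
u_t=\rho(u_{yy}+F),\qquad |F|\le2B(|u_y|+2^{\g-1}).
\]
We now use Kruzhkov's doubling of the space variable \cite{Kr}. For $0\le s\le1/B$ let $\Gamma(s)=3B(1-e^{-8Bs})$. For large $B$,
\[
\Gamma''+2B(\Gamma'+2^{\g-1})<0,\qquad \Gamma(s)\ge2B^2s .
\]
Consider $u(y,t)-u(y',t)-\Gamma(y-y')$ on the strip $0\le y-y'\le1/B$. It is nonpositive at $t=\La$, on both sides of the strip, and in the limit $|y|\to\infty$. At a positive maximum we would have
\[
u_y(y)=u_y(y')=\Gamma',\qquad u_{yy}(y)\le\Gamma'',\qquad u_{yy}(y')\ge-\Gamma''.
\]
The equation would then give $u_t(y)<0<u_t(y')$, which is impossible at such a maximum. The same argument applies to $-u$. Hence $|u_y|\le\Gamma'(0)=24B^2$.
\end{proof}

\begin{lemma}[A priori estimates]\label{apriori}
Under \eqref{assump}, the estimate \eqref{scaled} holds on $[\La,t_*]$, and all the inequalities in \eqref{assump} hold with a fixed margin.
\end{lemma}

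\begin{proof}
\emph{Step 1: stability for $t\le T$.} Let $\phi=v-\bar v$, $\psi=u-\bar u$ and $R=\bar u_t-\bar\sigma_y$. Then
\[
\phi_t=\psi_y,\qquad \psi_t=\Big(\frac{\psi_y}v-\frac{\bar u_y}{\bar v}\frac\phi v-P(v)+P(\bar v)\Big)_y-R .
\]
Put $\Pi(v|\bar v)=\int_{\bar v}^v(P(\bar v)-P(s))\,ds$, which is comparable to $\bar v^{-\g-1}\phi^2$, and
\[
\mathcal E=\int_\R\Big(\frac{\psi^2}2+\Pi(v|\bar v)+\frac{\phi^2}{t\bar v}\Big)dy .
\]
Direct calculation gives
\[
\mathcal E'+\int\frac{\psi_y^2}v=\int\Big\{\Big(\frac{\bar u_y}{\bar vv}+\frac2{t\bar v}\Big)\phi\psi_y-\bar u_y\big(P(v)-P(\bar v)-P'(\bar v)\phi\big)-\Big(\frac1t+\frac{\bar u_y}{\bar v}\Big)\frac{\phi^2}{t\bar v}-R\psi\Big\}.
\]
By Lemma \ref{app}(i), \eqref{assump} and Cauchy's inequality,
\[
\mathcal E'\le\frac{C_1}t\mathcal E+T^{-N}\sqrt{2\mathcal E},
\]
where $C_1$ depends only on $\g$, and not on $N$. Gronwall's inequality gives $\sqrt{\mathcal E}\le CT^{C_1+1-N}$.

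We have $\|\psi\|^2+\|\ln(v/\bar v)\|^2\le CT\mathcal E$. By Lemmas \ref{lip} and \ref{app}(ii), both functions have Lipschitz constant at most $CB^2\le T$. Use $\|F\|_{L^\infty}^3\le3\|F\|^2\|F_y\|_{L^\infty}$ and $(X-\bar X)_t=\psi$. For $N=N(\g)$ large we obtain
\begin{equation}\label{close}
\mathcal E+\|\psi\|_{L^\infty}+\|\ln(v/\bar v)\|_{L^\infty}+\|X-\bar X\|_{L^\infty}\le T^{-3},\qquad t\le T .
\end{equation}
In particular $|u|\le B/2$ and $\rho\le3/2$ for these times.

\emph{Step 2: Eulerian estimates for $t\le T$.} In this step $\rho^r$ and $u^r$ are evaluated at $X(y,t)/t$.

For $y_1\le y\le t/2$ we have $\bar X=X^r\ge y_1\ge1/T$. Since $\rho^r$ and $u^r$ are powers of $x/t$ there, \eqref{close} gives
\begin{equation}\label{mid}
|\rho/\rho^r-1|+|u-u^r|\le CT^{-2}.
\end{equation}

For $t/2\le y\le2t$, Lemma \ref{app}(iv) gives $|X-X^r|\le Ct^{1/4}$. The wave \eqref{wave} is Lipschitz in $x/t$ away from the vacuum. For $y\ge2t$, both $X$ and $X^r$ lie in the constant region $x>t/\nu$. Hence, for $y\ge t/2$,
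\begin{equation}\label{right}
|\rho-\rho^r|+|u-u^r|\le C\Big(\min\{t^{-1/2},\tau^{1/8}/\ell\}+t^{-3/4}\mathbf 1_{\{y\le2t\}}+|\phi|+|\psi|\Big).
\end{equation}

For $y\le y_1$ we have $X\le2X^r(y_1,t)=2y_1/(\nu\rho_1)$, so $\rho^r\le C\rho_1$. By Lemma \ref{app}(iii),
\[
\rho\le C\rho_1\le C\La^{-4},\qquad |m|\le C\rho_1(1+1/\omega)\le C(\La^{-4}+t^{-1/2}).
\]
Together, the three cases prove \eqref{scaled} for $t\le T$.

\emph{Step 3: the energy at time $T$.} Suppose $t_*\ge T$. In the mass coordinate,
\[
E=\int\Big(\frac12(u-\tilde u)^2+\Pi(v|1/\tilde\rho)\Big)dy .
\]
For $y\ge y_1$ the cut-off is inactive, because $v_\infty\gg1/\rho_1$. By \eqref{close}, \eqref{mid} and \eqref{right}, this region contributes at most $CT^{-1/4}$.

For $-2L\le y\le y_1$ we claim that $\tilde\rho\le C\rho$. If $X\le0$, then $\tilde\rho=1/v_\infty\le C\rho$. If $X>0$, then
\[
\int_y^{y_1}v\,dy'\le2y_1/(\nu\rho_1).
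\]
Since $v\ge c/\rho_1$, this forces $y_1-y\le Cy_1\le C\omega$. Then $\rho\asymp\rho_1$ and $\tilde\rho\le C\rho_1$, which proves the claim. The integrand in this region is therefore at most $C(u^2+\rho^{\g-1})\le C(\psi^2+d^{-2})$. Its integral is at most $C\mathcal E+C/\omega(T)$.

The same argument shows that $X<0$ for $y\le-2L$. That region therefore contributes at most $\mathcal E$. Since $\alpha\le\min\{\nu/2,1/4\}$,
\begin{equation}\label{ET}
E(T)\le C(T^{-1/4}+\La^2T^{-\nu/2})\le C\La^2T^{-\alpha}.
\end{equation}

\emph{Step 4: the energy for $t\ge T$.} Let $\Psi=u-\tilde u$. The cut-off wave has $\tilde u_x=\theta/t$ between its edges $x_-(t)>0$ and $x_+(t)=t/\nu$, and $\tilde u_x=0$ elsewhere. The relative energy identity (cf.\ \cite{HLW}) is
\begin{equation}\label{rel}
E'+\int\Psi_x^2\,dx+\int\tilde u_x\big(\rho\Psi^2+p(\rho|\tilde\rho)\big)dx=-\int\tilde u_x\Psi_x\,dx=\frac\theta t\big(\Psi(x_-)-\Psi(x_+)\big).
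\end{equation}
Consider either interval $[x_\pm,x_\pm+t^{1-\alpha}]$. On its right half,
\[
\tilde\rho\ge\varrho:=ct^{-2\alpha/(\g-1)},
\]
and the choice of $\alpha$ gives $\varrho^\g t^{1-\alpha}\asymp t^{1/2}$. Since $E\le1$, the subset of this half on which $\rho\le\varrho/2$ has measure at most $C\varrho^{-\g}\le t^{1-\alpha}/4$. Its complement therefore contains a point where
\[
\Psi^2\le C/(\varrho t^{1-\alpha})\le Ct^{-1/2}.
\]
Consequently $|\Psi(x_\pm)|\le Ct^{-1/4}+t^{(1-\alpha)/2}\|\Psi_x\|$. Inserting this in \eqref{rel} gives $E'\le Ct^{-1-\alpha}$. With \eqref{ET},
\begin{equation}\label{E}
E(t)\le C\La^2T^{-\alpha},\qquad T\le t\le t_* .
\end{equation}
By \eqref{M}, this is $O(\La^{-4})$.

\emph{Step 5: pointwise bounds for $t\ge T$.} Since $\p_x=\rho\p_y$, Lemma \ref{lip} gives $|\rho_x|+|m_x|\le CB^2$. The function
\[
F=(\rho-\tilde\rho,\ m-\tilde\rho\tilde u)
\]
is thus bounded by $CB$ and H\"older continuous in $x$, with exponent $\iota$ and constant $CB^2$. For densities at most $2$ we have $p(\rho|\tilde\rho)\ge c|\rho-\tilde\rho|^{\bar\g}$. Also $|m-\tilde\rho\tilde u|\le\rho|\Psi|+u_+|\rho-\tilde\rho|$. Hence $\int|F|^{\bar\g}dx\le CB^{\bar\g}E$, and interpolation gives
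\[
\|F\|_{L^\infty}^{\bar\g+1/\iota}\le CB^{\bar\g+2/\iota}E .
\]
By \eqref{E} and \eqref{M}, $\|F\|_{L^\infty}\le C\La^{-4}$. The cut-off changes $(\rho^r,m^r)$ by at most $C/v_\infty\le C\La^{-4}$. This proves \eqref{scaled} for $t\ge T$, and also $\rho\le3/2$.

Finally, suppose $|u|>B/2$ at some point. By Lemma \ref{lip}, $|\Psi|\ge B/8$ on a $y$-interval of length $c/B$. Then $E\ge cB$, contradicting \eqref{E}. So $|u|\le B/2$.
\end{proof}

The assumptions \eqref{assump} hold strictly at $t=\La$, and the condition on $E$ holds strictly at $t=T$ by \eqref{ET}. Lemma \ref{apriori} and continuity extend them to all $t\ge\La$. This proves Theorem \ref{thm3}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\La=\e^{-1/4}$ in Theorem \ref{thm3} and set
\[
(\rho^\e,u^\e)(x,t)=(\rho,u)(x/\e,\ t/\e+\La).
\]
This solves \eqref{ns}, and (1) holds by construction. By \eqref{scaled},
\[
\Big|(\rho^\e,m^\e)(x,t)-(\rho^r,m^r)\Big(\frac x{t+\e^{3/4}}\Big)\Big|\le C\Big(\sqrt{\frac\e{t+\e^{3/4}}}+\e\Big),\qquad t\ge0 .
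\]
This gives pointwise convergence away from the origin, including on $t=0$. Since $u_-=0$, the function $\xi\,\p_\xi(\rho^r,m^r)(\xi)$ is bounded. Removing the time shift therefore costs at most $C\e^{3/4}/t$, and \eqref{rate} follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We keep the normalization $u_-=0$, $\rho_+=1$. Let $\Delta$ be the supremum in Theorem \ref{thm2}, and put $l=\sqrt{\e h}$. We may assume $\Delta\le l/h$, since otherwise there is nothing to prove. Note that $l/h\le\sqrt{c_0}$ is small.

Choose $\chi_1\in C_c^\infty(-1,1)$ with $\chi_1(0)=1$, and $0\le\chi_2\in C_c^\infty(1,2)$ with $\int\chi_2=1$. Set
\[
\varphi(x,t)=\chi_1\Big(\frac{x-\lambda_+t}l\Big)\chi_2\Big(\frac th\Big).
\]
Write $\mathcal U=(\rho,m)$ and $\mathcal F(\mathcal U)=(m,\ m^2/\rho+p(\rho))$. The vector $\mathbf n=(1-u_+,1)$ is a left eigenvector of $\mathcal F'(\mathcal U_+)$ with eigenvalue $\lambda_+$. Let $\mathcal W=\mathbf n\cdot(\mathcal U-\mathcal U^r)$. On the support of $\varphi$, both $\mathcal U$ and $\mathcal U^r$ are within $Cl/h$ of $\mathcal U_+$. Hence, on that support,
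\[
\mathbf n\cdot\big(\mathcal F(\mathcal U)-\mathcal F(\mathcal U^r)\big)=\lambda_+\mathcal W+O(\Delta l/h),\qquad |\mathcal W|+|u-u^r|\le C\Delta .
\]
Subtract the Euler equations from \eqref{ns} and test with $\mathbf n\varphi$. The support of $\varphi$ has area $O(lh)$, so
\[
\e\Big|\iint u^r\varphi_{xx}\Big|\le C\Delta\iint\Big(|\varphi_t+\lambda_+\varphi_x|+\frac lh|\varphi_x|+\e|\varphi_{xx}|\Big)\le C\Delta\Big(l+\frac{\e h}l\Big)=2C\Delta l .
\]
On the same support, $u^r_{xx}$ is $-\theta/t$ times the Dirac mass at $x=\lambda_+t$. The left side therefore equals
\[
\e\theta\int\chi_2(t/h)\,\frac{dt}t\ge\frac{\e\theta}2 .
\]
It follows that $\Delta\ge c\e/l=c\sqrt{\e/h}$. \hfill$\Box$

\end{document}
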